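# Hubble Diagrams in Periodic Universes with Non-Negative Energy Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anton and Clifton found, by numerical ray tracing in plane-symmetric dust solutions, that an averaged anisotropic model reproduces the Hubble diagram when a homogeneity scale exists. We prove this for spatially periodic solutions of Einstein's equations with no continuous symmetry. For irrotational dust we assume only that the density is non-negative, that the volume expansion is bounded, and that the cell has size $\varepsilon$ in Hubble units. We assume no background metric and no bound on the density contrast, the connection or the curvature. The redshifts and paths of typical rays agree to order $\varepsilon^{1/4}$ with those of a Bianchi type-I model defined by spatial averages. The luminosity distances of small extended sources agree to order $\varepsilon^{1/8}$, with all images counted. The same holds for general matter under weak conditions on the lapse and shear, even when back-reaction is large. For dust with bounded shear and curvature, the distances of point sources converge as well. An example shows that a homogeneity scale is not enough if the energy density can be negative.

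## 1 Introduction

A Hubble diagram is made from light that has crossed a very uneven universe, and is then read as if the light had crossed a smooth one. If the large-scale expansion is anisotropic, the smooth model must also give the right dependence on direction. One would like to know when Einstein's equations justify this reading.

Anton and Clifton [1] studied the question with their anisotropic extension [2] of Buchert's averaging scheme [3]. They traced rays numerically through three plane-symmetric dust solutions. In the two that have a statistical homogeneity scale, the distance modulus averaged over observers agreed with that of an averaged Bianchi model to within one standard deviation. This leaves open whether the agreement depends on the symmetry, how accurate it is, and whether it survives large back-reaction.

Related tests have been made in Swiss cheese and toy models [4], and in lattices of masses [5]. The general argument is due to Räsänen [6], and it underlies recent comparisons of averaged cosmologies with data [7]. It takes rays to sample space fairly, and neglects the null shear. The rigorous framework of Green and Wald [8] assumes from the start that the metric is close to a smooth background and has bounded first derivatives.

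Here we derive both the background and the fair sampling. The Hamiltonian constraint bounds the scalar curvature of space from below, and an inequality of Stern [9] then forces the harmonic one-forms of a small cell to be nearly parallel. This use of Stern's inequality on a single Riemannian torus is due to Allen, Bryden and Kazaras, and to Bryden and Chen [10]. We control the forms in time, and use them to follow light across a number of cells of order $1/\varepsilon$. For the last step we adapt the velocity-averaging method of kinetic theory [11].

Section 2 defines the space-times and their averages, and Section 3 defines the observables and states three theorems. Section 4 treats the geometry of a cell, Section 5 the rays, and Section 6 the distances. Examples are given in Section 7, and we conclude in Section 8. We set $c=8\pi G=1$. The symbols $D$, $R$, $|\cdot|$ and the dot product refer to the metric of a spatial slice, except that arrays of components carry the Euclidean norm.

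## 2 Cosmological Averaging in Periodic Space-Times

Consider a smooth solution of Einstein's equations on $I\times\mathbb R^3$, where $I=[t_0-T,t_0]$, with line-element

$$ds^2=-N^2dt^2+h_{ab}\,dx^adx^b .$$

We take it to be periodic in the three $x^a$, so that a cell is a three-torus, of volume $V(t)$. Observers and sources move along the unit normal $n$. The expansion tensor is $K=\partial_th/2N$, with trace $\Theta$ and trace-free part $\sigma$. The energy density measured by $n$ is $\rho$.

We write $\langle f\rangle$ for the Buchert average, which is the volume average over a cell, and put $\|f\|_p=\langle|f|^p\rangle^{1/p}$. The slices are labelled so that $\langle N\rangle=1$. We assume throughout that

$$\rho\ge0,\qquad |\Theta|\le1,\qquad 0\le\Lambda\le1 . \tag{1}$$

The two upper bounds fix the unit of length, which plays the role of the Hubble radius.

### 2.1 The homogeneity scale

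We say that a slice has *homogeneity scale at most* $\varepsilon$ if every periodic function obeys

$$\|f-\langle f\rangle\|_6\le\varepsilon\,\|Df\|_2 . \tag{2}$$

Every slice satisfies this Sobolev inequality for some length $\varepsilon$. For a flat cubic cell the best $\varepsilon$ is a constant multiple of the side. It changes by a bounded factor if lengths are stretched by bounded factors, however irregularly.

We treat two cases, with $C_0$ a fixed constant.

* **Dust.** The matter is irrotational dust, the slices are its rest spaces, $N=1$, and (2) holds at $t_0$.
* **General matter.** At all times in $I$, (2) holds and
$$N\le C_0,\qquad \|DN\|_2\le C_0,\qquad \|\sigma\|_6\le C_0\,\varepsilon^{-2}. \tag{3}$$

The two conditions on the lapse are automatic on slices of uniform expansion, under the usual energy conditions (Section 4.2). The condition on the shear is weak. It allows $|\sigma|\sim\varepsilon^{-3}$, the inverse gravitational radius of a whole cell at critical density, on a volume fraction $\varepsilon^6$.

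Below, $C$ and $c$ are positive constants that depend only on $T$ and $C_0$, and $a\lesssim b$ means $a\le Cb$.

### 2.2 Averaging to a Bianchi type-I universe

Each slice has a three-dimensional space of periodic harmonic one-forms, meaning forms that are closed and divergence-free. Choose a basis $\omega^i(t)$ whose periods are independent of time, and define

$$P^{ij}=\omega^i\cdot\omega^j,\qquad G^{ij}(t)=\langle P^{ij}\rangle,\qquad \gamma=G^{-1}.$$

We normalise the basis so that $G^{ij}(t_0)=\delta^{ij}$. The averaged model is

$$d\bar s^2=-dt^2+\gamma_{ij}(t)\,dy^idy^j . \tag{4}$$

Its spatial part is known in geometry as the Albanese metric. Section 4.2 shows that its expansion and shear are the averaged scalars used in [1], up to terms of order $\varepsilon$.

In the true space-time, define functions $y^i$ by $Dy^i=\omega^i$. We fix their dependence on time by requiring $\varphi^i=\partial_ty^i$ to have zero average. The periods form a fixed lattice $\Gamma$ with cell volume $|\Gamma|$. With a suitable orientation, $y$ maps the cell onto $\mathbb R^3/\Gamma$ with degree one. It need not be one-to-one.

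## 3 Redshifts and Distances in the True and Averaged Space-Times

### 3.1 Light rays

Let a photon have spatial momentum $p=Ee$, with $|e|=1$. Its Hamiltonian is $N|p|$, so

$$\dot x=Ne,\qquad \frac{Dp_a}{dt}=-E\,D_aN,\qquad \dot E=-E\,[NK(e,e)+e\cdot DN], \tag{5}$$

and $1+z(t)=E(t)/E(t_0)$.

The symbol $\mathbb E$ denotes the mean over observers at $t_0$, weighted by volume, and over directions on their skies. For any periodic function $F$ on the slice $t$,

$$\mathbb E\big[(1+z)^{-3}F(x(t))\big]=\frac{V(t)}{V(t_0)}\,\langle F\rangle . \tag{6}$$

To see this, integrate $F$ over the phase-space region $E(t)\le1$. By Liouville's theorem the integral can also be evaluated at $t_0$, where the region is $E(t_0)\le(1+z)^{-1}$.

We identify each observer's sky with that of the model by the isometry $\bar e=P^{-1/2}(\omega\cdot e)$. Where $P$ is singular, any measurable choice of isometry will do. Put $|q|_G^2=G^{ij}q_iq_j$ and $v(G,q)=Gq/|q|_G$. In the model, the redshift, displacement and angular diameter distance are the standard Bianchi type-I ones [12]:

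$$1+\bar z=|\bar e|_{G(t)},\qquad \bar y=-\int_t^{t_0}v(G,\bar e)\,dt',\qquad d^3\bar y=\sqrt{\det G}\;\bar d_A^{\,2}\,d\Omega\,dt . \tag{7}$$

The luminosity distance is $\bar d_L=(1+\bar z)^2\bar d_A$.

### 3.2 Distance measures

Compact masses can change the brightness of a typical point source by a finite factor, although flux is conserved on average [13]. Since we place no bound on the density, we first consider sources of small but finite size. Such a source can be thought of as a bin of standard candles.

Fix a smooth $W\ge0$ with unit integral, supported in the unit ball, and let $W_\ell(y)=\ell^{-3}W(y/\ell)$. A source of radius $\ell\in[\varepsilon,1]$ lies at displacement $s$ from an observer at $y_o$. During $I$ it emits photons isotropically at the rate

$$j=\sqrt{\det G}\;W_\ell(y-y_o-s)$$

per unit proper volume and time. Its total output $\int j\,dV$ is $1+O(\varepsilon)$, as we check in Section 6.1. The transport equation for photons gives the observed number flux, summed over all images:

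$$\mathcal F(s)=\frac1{4\pi}\int d\Omega\int_I dt\;N\,(1+z)^{-3}\,j . \tag{8}$$

We let $z_s$ be the median redshift of the photons received, and define $d_L$ by the usual relation $\mathcal F=(1+z_s)/4\pi d_L^2$.

Fix $T_1\in(0,T/2)$. We draw $s$ uniformly from the shell of points $\bar y(t,\bar e)$ with $T_1\le t_0-t\le T-T_1$, and write $\mathbb E_s$ for the mean over observers and sources. Constants in statements about these sources may also depend on $T_1$ and $W$.

### 3.3 Comparison with the averaged model

**Theorem 1.** *In both cases of Section 2.1,*

$$\mathbb E\min\Big\{1,\ \sup_{t\in I}\Big(\Big|\ln\frac{1+z}{1+\bar z}\Big|+|y-y_o-\bar y|\Big)\Big\}\le C\varepsilon^{1/4}.$$

**Theorem 2.** *In both cases,*

$$\mathbb E_s\min\Big\{1,\ \Big|\ln\frac{1+z_s}{1+\bar z(s)}\Big|+\Big|\ln\frac{d_L}{\bar d_L(s)}\Big|\Big\}\le C\Big(\ell+\frac{\varepsilon^{1/4}}{\ell}\Big),$$

*where the minimum is taken to be 1 if $\mathcal F=0$. For $\ell=\varepsilon^{1/8}$ the error is $O(\varepsilon^{1/8})$.*

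**Theorem 3.** *Take a sequence of dust solutions with $\varepsilon\to0$, in which the shear and the Riemann tensor are uniformly bounded in the frame of the dust. Let $d_L=(1+z)^2d_A$ be the point-source distance given by the Sachs equations. Then $\sup_I\big(|z-\bar z|+|d_L-\bar d_L|\big)\to0$ in probability.*

These results control the absolute residual. They therefore apply to most individual observers, and do not rely on cancellation between observers. In the proofs we may take $\varepsilon$ and $\ell$ to be small, since the bounds are otherwise trivial.

## 4 The Geometry of a Small Cell

For dust, the Raychaudhuri equation $\dot\Theta=-|K|^2-\rho/2+\Lambda$ and (1) give

$$\int_I|K|^2dt\le2+T\quad\text{on every world-line.} \tag{9}$$

The metrics at different times are therefore uniformly equivalent. So in both cases (2) holds throughout $I$, with $C\varepsilon$ in place of $\varepsilon$. Also $c\le V(t)/V(t_0)\le C$.

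### 4.1 Harmonic forms

Stern's inequality [9, Theorem 1.1] concerns a non-zero harmonic one-form $\omega$ with integer periods on a closed oriented three-manifold. Let $\Sigma_\theta$ be the level sets of the associated map to $\mathbb R/\mathbb Z$. After use of the co-area formula, it reads

$$\int\Big(\frac{|D\omega|^2}{|\omega|}+R\,|\omega|\Big)dV\le4\pi\int_0^1\chi_{\rm Euler}(\Sigma_\theta)\,d\theta ,$$

where the integral on the left is over $\{\omega\ne0\}$.

Each component of a regular level set carries a non-zero flux of $\omega$, and so does not separate the manifold. A three-torus contains no non-separating sphere, so the right-hand side is non-positive. By scaling and Fatou's lemma, the left-hand side is non-positive for arbitrary real periods as well.

Let $\|\omega\|_2=1$ and $w=|\omega|^{1/2}$, so that $4|Dw|^2\le|D\omega|^2/|\omega|$. The Hamiltonian constraint is $R=2\rho+2\Lambda+|\sigma|^2-\frac23\Theta^2$. Together with (1), it gives

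$$\langle4|Dw|^2+Rw^2\rangle\le0,\qquad \Big\langle\frac{|D\omega|^2}{|\omega|}+|\sigma|^2|\omega|\Big\rangle\le\frac23 . \tag{10}$$

In particular $w$ belongs to $H^1$, as one sees by approximating it with $(|\omega|^2+\delta)^{1/4}$. By (2), $\|w-\langle w\rangle\|_6\lesssim\varepsilon$. Since $\|w\|_4=1$, it follows that

$$\|w-1\|_6\lesssim\varepsilon,\qquad \big\||\omega|^2-1\big\|_{3/2}\lesssim\varepsilon . \tag{11}$$

### 4.2 Dependence on time

If $\omega$ has fixed periods then $\partial_t\omega=D\varphi$ for a periodic function $\varphi$. Differentiate $\int\omega\cdot Df\,dV=0$ with $f$ held fixed, and then set $f=\varphi$. This gives

$$\langle|D\varphi|^2\rangle=\langle2NK(\omega,D\varphi)-N\Theta\,\omega\cdot D\varphi\rangle,\qquad\text{so}\qquad \|D\varphi\|_2\lesssim\big\||K||\omega|\big\|_2 . \tag{12}$$

Define $\beta(t)=1+\|K\|_2+\max\big\||K||\omega|\big\|_2$, where the maximum is over harmonic forms with $\|\omega\|_2=1$.

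**Lemma 1.** $\int_I\beta^2dt\le C$.

*Proof.* Consider general matter first. Where $\frac12\le w\le2$ we have $(1+|\omega|)^2\lesssim|\omega|$, and (10) applies. Elsewhere $1+|\omega|\lesssim(w-1)^2$. Hence

$$\big\|(1+|\omega|)|\sigma|\big\|_2\lesssim1+\|\sigma\|_6\|w-1\|_6^2\lesssim1 ,$$

and so $\beta\le C$.

For dust, fix the periods of $\omega$, and let $X=\int\big\||K||\omega|\big\|_2^2\,dt$ over an interval $[t_1,t_1+\Delta]$. By (9) and (12),

$$X\lesssim\big\langle\sup_t|\omega|^2\big\rangle\lesssim\|\omega(t_1)\|_2^2+\Delta\int\|\partial_t\omega\|_2^2\,dt\lesssim\|\omega(t_1)\|_2^2+\Delta X .$$

Here any of the equivalent metrics may be used. The last term is absorbed if $\Delta$ is a small enough constant. A harmonic form minimises the $L^2$ norm among closed forms with its periods, so $\|\omega(t)\|_2$ is comparable to $\|\omega(t_0)\|_2$. Summing over intervals and over a basis gives the result. ∎

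Since $\langle\omega^i\cdot D\varphi^j\rangle=0$, Buchert's commutation rule gives

$$\dot G^{ij}=-2\langle NK(\omega^i,\omega^j)\rangle+\langle N\Theta\,(P^{ij}-G^{ij})\rangle . \tag{13}$$

Thus $-C\beta G\le\dot G\le C\beta G$ as quadratic forms. By Lemma 1, $c\le G\le C$ and $|\dot G|\lesssim\beta$.

Now apply (11) to the six forms $\omega^i$ and $\omega^i+\omega^j$ ($i<j$). Let $u$ be the sum of $\big||\omega|^{1/2}-\|\omega\|_2^{1/2}\big|$ over these forms. By polarisation,

$$\|u\|_6\lesssim\varepsilon,\qquad |P-G|\lesssim u+u^4,\qquad |\omega^i|\lesssim1+u^2 . \tag{14}$$

The last term of (13) is therefore $O(\varepsilon)$.

*Relation to the averaged scalars.* We have $\||K|(1+u^2)\|_2\lesssim\beta$ and $\|u+u^2\|_2\lesssim\varepsilon$, so $\langle|K||P-G|\rangle\lesssim\varepsilon\beta$. Also $|\gamma_{ij}\,\omega^i\otimes\omega^j-h|\lesssim|P-G|$. Let $m$ be the unit vector along any harmonic form, and $\bar m$ the corresponding unit vector in the model. Then (13) gives

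$$\bar\Theta=\langle N\Theta\rangle+O(\varepsilon\beta),\qquad \bar\sigma(\bar m,\bar m)=\langle N\sigma(m,m)\rangle+O(\varepsilon\beta).$$

For $N=1$ these are the averages $\langle\Theta\rangle$ and $\langle\Sigma\rangle$ from which the type-I model of [1] is built.

*Slices of uniform expansion.* Suppose that (1) and (2) hold, that $\Theta=\Theta(t)$ with $\lambda=\Theta^2-3\Lambda>0$, and that the matter obeys the strong and dominant energy conditions. The lapse satisfies

$$-D^2N+UN=-\dot\Theta,\qquad U=|K|^2+{\rm Ric}(n,n),$$

and the energy conditions give $\lambda/3\le U\le R+\lambda$. In particular $-\dot\Theta>0$. Multiply by $w^2/N$, average, and complete the square. By (10),

$$-\dot\Theta\,\langle w^2/N\rangle\le\langle Uw^2+|Dw|^2\rangle\le\lambda .$$

Since $\langle w^2/N\rangle\ge\langle w\rangle^2\ge\frac12$, we have $-\dot\Theta\le2\lambda$. The maximum principle now gives $N\le6$, and multiplying the lapse equation by $N$ gives $\|DN\|_2^2\le2$. These are the first two conditions in (3).

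### 4.3 Harmonic coordinates

Fix a constant $c_1>0$ below $\frac1{30}$ of the lower bound for $G$, and let $S=\{|P-G|\le3c_1\}$. On $S$ the $\omega^i$ form a uniformly non-degenerate basis, and $|P-G|\lesssim u$. On $S'=\{|P-G|>c_1\}$ we have $u\ge c$, so (14) gives

$$\big\|1_{S'}(1+|\omega^i|)\big\|_2\lesssim\|u^3\|_2\lesssim\varepsilon^3 . \tag{15}$$

We collect the terms of order one and the small terms into

$$\mathcal A=1_S\Big(\beta+|K|+|DN|+\sum_i\big(|D\varphi^i|+|D\omega^i|\big)\Big),\qquad r=1_S\big(|P-G|+|N-1|+|\varphi|\big).$$

By (2), (10), (12) and (14),

$$\|\mathcal A\|_2\lesssim\beta,\qquad \|r\|_2\lesssim\varepsilon\beta . \tag{16}$$

Let $\chi\in[0,1]$ be a smooth function of $P-G$, equal to 1 for $|P-G|\le c_1$ and to 0 for $|P-G|\ge2c_1$. Then $\|D\chi\|_2\le C$ and $|\partial_t\chi|+|D\chi|\lesssim1_{S'}\mathcal A$.

Finally, let $J$ be the Jacobian of $y$ with respect to $dV$. It satisfies $J^2=\det P$ and $\langle J\rangle=|\Gamma|/V$.

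**Lemma 2.** *(a) $\|J-\sqrt{\det G}\|_1\lesssim\varepsilon$, and hence $V\sqrt{\det G}=|\Gamma|\,(1+O(\varepsilon))$.*

*(b) Every non-zero wave vector $k$ of the torus $\mathbb R^3/\Gamma$ has $|k|\ge c/\varepsilon$.*

*Proof.* (a) Off $S'$ we have $\big||J|-\sqrt{\det G}\big|\lesssim u$, and on $S'$ we have $1+|J|\lesssim u^6$. It remains to fix the sign of $J$. The smooth function $\chi\,{\rm sgn}J$ has gradient bounded in $L^2$, so by (2) it is within $C\varepsilon$ of a constant in $L^6$. It equals $\pm1$ off $S'$. Hence $J$ has a single sign outside a volume fraction $C\varepsilon^6$, and this sign is positive because $\langle J\rangle>0$.

(b) Let $F=e^{ik\cdot y}$ and $\omega=k_i\omega^i/|k|_G$. As $\omega$ is divergence-free, $0=\langle\omega\cdot DF\rangle=i|k|_G\langle|\omega|^2F\rangle$. By (11), $|\langle F\rangle|\lesssim\varepsilon$. Then (2) gives $\frac12\le\|F-\langle F\rangle\|_6\lesssim\varepsilon|k|$. ∎

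## 5 Ray Tracing

The covariant momentum is conserved in the model. Its counterpart in the true space-time is $q_i=\gamma_{ij}\,\omega^j\cdot p$. We will show that $\dot q$ is a sum of terms whose spatial averages nearly vanish, and that typical rays sample these terms fairly.

Paths and redshifts do not depend on $E_0=E(t_0)$. We may therefore draw $E_0$ from $[1,2]$ with density proportional to $E_0^2$. By Liouville's theorem, the resulting ensemble has phase-space density at most $C/V$ at all times. From (6), for $F\ge0$ and any fixed $E'$,

$$\mathbb E\big[F(x(t))\,1_{\{E(t)\le E'\}}\big]\lesssim E'^3\langle F\rangle . \tag{17}$$

Let $\mathbb A_j=\{2^{-j}\le|q|\le2^{j+1}\}$. On $S$ the quantities $E$ and $|q|$ are comparable. We can thus fix a compact window $\mathcal W\subset(0,\infty)$ whose interior contains $[1,2]$ and the closure of the set of energies with $x\in S$ and $q\in\mathbb A_3$.

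### 5.1 Equations of motion

By (5),

$$\frac d{dt}(\omega^i\cdot p)=D\varphi^i\cdot p-2NK(\omega^i,p)+\frac NE\,D\omega^i(p,p)-E\,\omega^i\cdot DN .$$

For $x\in S$ and $E\in\mathcal W$ we have $p=q_j\omega^j+O(r)$ and $E=|q|_G+O(r)$. Since $D\omega^i$ is symmetric,

$$2D\omega^i(\omega^j,\omega^k)=\omega^j\cdot DP^{ik}+\omega^k\cdot DP^{ij}-\omega^i\cdot DP^{jk}.$$

Let $\Pi$ be a smooth matrix function of $P-G$ that equals $P-G$ for $|P-G|\le2c_1$ and vanishes off $S$. Wherever $\chi>0$ and $E\in\mathcal W$, we obtain

$$\dot y=v(G,q)+O(r),\qquad G^{ij}\dot q_j=A^{ij}q_j+B^{ijk}\frac{q_jq_k}{|q|_G}-F^i|q|_G+O(r\mathcal A), \tag{18}$$

where

$$\begin{aligned}A^{ij}&=1_S\big[D\varphi^i\cdot\omega^j-2NK(\omega^i,\omega^j)\big]-\dot G^{ij},\\ 2B^{ijk}&=\omega^j\cdot D\Pi^{ik}+\omega^k\cdot D\Pi^{ij}-\omega^i\cdot D\Pi^{jk},\\ F^i&=1_S\,\omega^i\cdot DN .\end{aligned}$$

All three coefficients have $L^2$ norm at most $C\beta$. The $\omega^i$ are divergence-free, so (13) and (15) give

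$$\langle B\rangle=0,\qquad |\langle A\rangle|+|\langle F\rangle|\lesssim\varepsilon\beta . \tag{19}$$

### 5.2 Regular rays

The map $y$ may degenerate or fold. We must show that few rays ever meet a point where this happens.

For a function $H$ on the cell, let $H_*(y)$ be the sum of $H$ over the preimages of $y$. Write $d\mu=d^3y/|\Gamma|$. By the area formula and Lemma 2, $\int H_*\,d\mu$ is comparable to $\langle H\rangle$ whenever $H\ge0$ is supported in $S$.

The weighted multiplicity $M=(\chi^2)_*$ is smooth, because $y$ is a local diffeomorphism near the support of $\chi$. Choose a smooth $\zeta\in[0,1]$ with $\zeta(M)=1$ for $M\le1$ and $\zeta(M)=0$ for $M\ge\frac32$. Set

$$\Xi=\chi^2\,\zeta(M\circ y),\qquad \mathcal G=\{\Xi>\tfrac34\}\subset S .$$

The map $y$ is one-to-one on $\mathcal G$, since two points of $\mathcal G$ with the same image would give $M>\frac32$.

The number $\nu$ of preimages is at least one. By Lemma 2, $\int(\nu-1)\,d\mu=(V/|\Gamma|)\langle|J|-J\rangle\lesssim\varepsilon$. Where $M>1$ we have $M\le2(\nu-1)$. Together with (15), this gives

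$$\langle1-\Xi\rangle\lesssim\varepsilon . \tag{20}$$

Call a ray *regular* if it lies in $\mathcal G$ at every time at which $E\in\mathcal W$.

**Lemma 3.** *A ray fails to be regular with probability at most $C\varepsilon^{1/2}$.*

*Proof.* Take a smooth $\kappa(E)\in[0,1]$ with compact support and equal to 1 on $\mathcal W$. On an irregular ray, $Y=\kappa(E)(1-\Xi)$ reaches $\frac14$. The probability is therefore at most $4\,\mathbb E\big[Y(t_0)+\int_I|\dot Y|\,dt\big]$.

The first term is $O(\varepsilon)$. By (5), (17) and (20), the part of $\dot Y$ that contains $\kappa'$ contributes at most $C\int\beta\,\|1-\Xi\|_2\,dt\lesssim\varepsilon^{1/2}$.

For the remaining part, we have along any ray

$$|\dot\Xi|\lesssim|\partial_t\chi|+|D\chi|+\chi^2\,1_{\{M\le3/2\}}\big(|\partial_tM|+(1+|\varphi|)\,|\nabla_yM|\big),$$

where

$$|\nabla_yM|\lesssim(\chi|D\chi|)_*,\qquad |\partial_tM|\lesssim\big(|\partial_t\chi|+|\varphi||D\chi|\big)_* .$$

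We average over the cell and pass to the variable $y$. The only product of two unbounded sums over preimages is

$$(\chi^2|\varphi|)_*\,(\chi|D\chi|)_*\le M\,\big[(\chi^2|\varphi|^2)_*\big]^{1/2}\big[(|D\chi|^2)_*\big]^{1/2}.$$

As $M\le\frac32$ in these terms, the average is at most

$$C\big(\|1_{S'}\mathcal A\|_1+\|r\|_2\|D\chi\|_2\big)\lesssim\varepsilon\beta .$$

By (17), this part contributes $O(\varepsilon)$. ∎

From now on, a function of $q$ supported in $\mathbb A_3$ is understood to be zero when $E\notin\mathcal W$. By the choice of $\mathcal W$, a smooth function of this kind remains smooth along a regular ray.

### 5.3 Averages along rays

The next result is the fair-sampling property. It requires no smoothness of the quantity being sampled.

**Lemma 4.** *Let $a(t,x)$ be periodic with $\|a\|_2\lesssim\beta$, and let $b(G,q)$ be a fixed smooth function supported in $q\in\mathbb A_2$. Then*

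$$\mathbb E\Big[1_{\rm reg}\,\sup_{t\in I}\Big|\int_t^{t_0}(a-\langle a\rangle)\,b\;dt'\Big|\Big]\lesssim\varepsilon^{1/4},$$

*where the integral is taken along the ray.*

*Proof.* We may assume that $\langle a\rangle=0$. Divide $I$ into equal intervals $I_n$ whose length $\tau$ is comparable to $\varepsilon^{1/2}$. The first interval, the last interval and any one incomplete interval together contribute at most

$$C\tau^{1/2}\Big(\int_Ia^2\,1_{\{E\in\mathcal W\}}\,dt\Big)^{1/2}.$$

By (17), this has mean $O(\varepsilon^{1/4})$.

For each remaining $I_n$, let $I_n^*$ be its union with its two neighbours, and put $\beta_n^2=\tau^{-1}\int_{I_n^*}\beta^2dt$. Lemma 1 gives $\sum_n\tau\beta_n^2\le C$. It is therefore enough to prove

$$\mathbb E\Big[1_{\rm reg}\Big|\int_{I_n}a\,b\;dt\Big|\Big]\lesssim\tau^{3/2}\beta_n^2 . \tag{21}$$

On $I_n^*$ the matrix $G$ varies by at most $C\tau\beta_n$. Let $b_n(q)$ and $v_n(q)$ be $b$ and $v$ with $G$ frozen at a time in $I_n$. Replacing $b$ by $b_n$ in (21) costs $O(\tau^2\beta_n^2)$.

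*Step 1: a transport equation.* Give each regular ray the weight ${\rm sgn}\int_{I_n}a\,b_n\,dt$, and every other ray the weight zero. Take a cut-off $\theta(t)$ equal to 1 on $I_n$ and supported in $I_n^*$, with $|\dot\theta|\lesssim1/\tau$. Take a cut-off $\psi(q)$ equal to 1 on $\mathbb A_2$ and supported in $\mathbb A_3$. Let $f(t,y,q)$ be the density, with respect to $d\mu\,d^3q$, of the weighted ensemble multiplied by $\theta\psi$.

Every ray that contributes to $f$ lies in $\mathcal G$. There the map $(x,p)\mapsto(y,q)$ is one-to-one, with Jacobian $J^2\det\gamma$. Hence $|f|\le C$, and $\dot y$ and $\dot q$ are single-valued functions of $(t,y,q)$ wherever $f\neq0$. The weight is constant along each ray, so in the sense of distributions

$$(\partial_t+v_n\cdot\nabla_y)f=\nabla_y\cdot f_1+\nabla_q\cdot f_2+f_3 .$$

Here $f_1=(v_n-\dot y)f$ and $f_2=-\dot qf$, while $f_3$ is defined like $f$ with $d(\theta\psi)/dt$ in place of $\theta\psi$. By (16) and (18), their norms in $L^2(dt\,d\mu\,d^3q)$ satisfy

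$$\|f\|\lesssim\tau^{1/2},\quad \|f_1\|\lesssim\tau^{3/2}\beta_n,\quad \|f_2\|\lesssim\tau^{1/2}\beta_n,\quad \|f_3\|\lesssim\tau^{-1/2}\beta_n . \tag{22}$$

*Step 2: averaging over momenta.* Take the Fourier transform in $(t,y)$, with dual variables $(k_0,k)$. For $k\ne0$, put $\alpha(q)=(k_0+k\cdot v_n(q))/|k|$. Adding $\tau|k|\hat f$ to both sides gives

$$\hat f=\frac{\tau|k|\hat f+ik\cdot\hat f_1+\nabla_q\cdot\hat f_2+\hat f_3}{|k|\,(\tau+i\alpha)} .$$

Now $k\cdot v_n$ is $|k|_G$ times the cosine of the $G$-angle between $k$ and $q$. In three dimensions this cosine is uniformly distributed when $q$ is uniform in a $G$-ball. Therefore

$$\int_{\mathbb A_2}\frac{d^3q}{|\tau+i\alpha|^2}\lesssim\frac1\tau,\qquad \int_{\mathbb A_2}\frac{d^3q}{|\tau+i\alpha|^4}\lesssim\frac1{\tau^3},$$

and $|\nabla_q\alpha|\le C$ on $\mathbb A_2$. Multiply by $b_n$, integrate over $q$, and integrate the $\hat f_2$ term by parts. The Cauchy–Schwarz inequality and Lemma 2(b) give

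$$\Big|\int\hat f\,b_n\,d^3q\Big|\lesssim\tau^{1/2}\|\hat f\|+\tau^{-1/2}\|\hat f_1\|+\varepsilon\tau^{-3/2}\|\hat f_2\|+\varepsilon\tau^{-1/2}\|\hat f_3\| ,$$

with norms in $L^2(d^3q)$. Let $\varrho=\int f\,b_n\,d^3q$, and let $\varrho_0(t)$ be its mean over $y$. By Plancherel's theorem and (22),

$$\|\varrho-\varrho_0\|_{L^2(dt\,d\mu)}\lesssim\tau\beta_n . \tag{23}$$

*Step 3: conclusion.* With $b_n$ in place of $b$, the left-hand side of (21) equals $\int_{I_n}\int\tilde a\,\varrho\,d\mu\,dt$, where $\tilde a=(1_{\mathcal G}a)_*$. Since $y$ is one-to-one on $\mathcal G$, the $L^2$ norm of $\tilde a$ over $I_n$ is $O(\tau^{1/2}\beta_n)$. By (23), the part $\varrho-\varrho_0$ contributes $O(\tau^{3/2}\beta_n^2)$.

Finally, $|\varrho_0|\le C$, and $\langle a\rangle=0$ gives

$$\Big|\int\tilde a\,d\mu\Big|=\frac V{|\Gamma|}\Big|\big\langle a\,\big(1_{\mathcal G}|J|-\sqrt{\det G}\big)\big\rangle\Big|\lesssim\varepsilon^{1/2}\beta ,$$

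by (14) and (20). So $\varrho_0$ contributes $O(\tau^2\beta_n)$, and (21) follows. ∎

### 5.4 Proof of Theorem 1

Let $\Phi(q)$ be smooth, equal to $q$ on $\mathbb A_1$ and supported in $\mathbb A_2$. Along a regular ray, (18) expresses $d\Phi/dt$ as a finite sum of terms $a\,b(G,q)$, plus $O(r\mathcal A)$. The averages (19) and the remainder contribute $O(\varepsilon)$, by (16), (17) and Lemma 1. Lemma 4 then gives

$$\mathbb E\big[1_{\rm reg}\sup_t|\Phi(q(t))-\Phi(q(t_0))|\big]\lesssim\varepsilon^{1/4}. \tag{24}$$

Call a regular ray *good* if this supremum is less than $\frac14$. By (24) and Lemma 3, a ray is good with probability at least $1-C\varepsilon^{1/4}$.

At $t_0$ a regular ray has $0.9\le|q|\le2.2$. As long as $E\in\mathcal W$ and $q\in\mathbb A_1$, a good ray lies in $\mathcal G$ and has $\Phi(q)=q$. Both $q$ and $E$ then lie in the interiors of these sets. By continuity they never leave them, so (24) holds on good rays with $q$ in place of $\Phi(q)$.

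On a good ray we also have $\big|\frac d{dt}|P-G|^2\big|\lesssim r\mathcal A$, which gives

$$\mathbb E\big[1_{\rm good}\sup_t|P-G|\big]\lesssim\varepsilon^{1/2}. \tag{25}$$

Now $E=|q|_G+O(|P-G|)$ and $q(t_0)=E_0\bar e+O(|P-G|)$. With (24) and (25), these give the bound on the redshift. Integrating the first equation of (18) gives the bound on the position. Rays that are not good contribute at most their probability. ∎

## 6 Hubble Diagrams

### 6.1 Extended sources: proof of Theorem 2

We first check the output of the source. By Poisson summation and Lemma 2(b), the sum of the $\Gamma$-translates of $W_\ell$ is at most $C/|\Gamma|$ when $\ell\ge\varepsilon$. Since $y$ has degree one, $\int W_\ell\,J\,dV=1$. Lemma 2(a) then gives $\int j\,dV=1+O(\varepsilon)$.

Next, we must show that the few exceptional rays do not carry a large flux. Put $Q=(1+z)^{-3}$ and $\bar Q=(1+\bar z)^{-3}$. The sky average of $\bar Q$ is $(\det G)^{-1/2}$. By (6) and Lemma 2(a), $\mathbb EQ=\mathbb E\bar Q+O(\varepsilon)$. As $\bar Q$ is bounded, Theorem 1 gives

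$$\mathbb E|Q-\bar Q|=2\,\mathbb E(\bar Q-Q)_++O(\varepsilon)\lesssim\varepsilon^{1/4}.$$

Equations (2) and (6) also give $\mathbb E[\,|N-1|\,Q\,]\lesssim\varepsilon$.

Let $\bar{\mathcal F}$ be (8) evaluated in the model. We have

$$\int|W_\ell(y-s)-W_\ell(y'-s)|\,d^3s\lesssim\min\{1,|y-y'|/\ell\},$$

and so, by Theorem 1 again,

$$\mathbb E\int|\mathcal F-\bar{\mathcal F}|\,d^3s\lesssim\varepsilon^{1/4}/\ell . \tag{26}$$

In the model, $-\bar y(t,\cdot)$ is the gradient of the support function $k\mapsto\int_t^{t_0}|k|_G\,dt'$. Its Hessian transverse to a unit vector $k$ is comparable to $t_0-t$. The wave-fronts are therefore nested, strictly convex surfaces, and $(t,\bar e)\mapsto\bar y$ is bi-Lipschitz near the shell of sources. By (7), on that shell,

$$\bar{\mathcal F}(s)=\int W_\ell(\bar y-s)\,\mathcal F_0(\bar y)\,d^3\bar y,\qquad \mathcal F_0=\frac{1+\bar z}{4\pi\bar d_L^{\,2}} .$$

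Here $c\le\mathcal F_0\le C$. The gradients of $\mathcal F_0$ and $\bar z$ are $O(\beta)$, and so have bounded integrals. Hence $\mathbb E_s|\bar{\mathcal F}-\mathcal F_0|\lesssim\ell$, and (26) gives

$$\mathbb E_s|\mathcal F-\mathcal F_0|\lesssim\ell+\varepsilon^{1/4}/\ell . \tag{27}$$

For the redshift, let $\mathcal M(s)$ be the integral (8) with the extra factor $\min\{1,|\ln(1+z)-\ln(1+\bar z(s))|\}$. The same replacements, and the bound on the gradient of $\bar z$, give $\mathbb E_s\mathcal M\lesssim\ell+\varepsilon^{1/4}/\ell$. At least half of the photons deviate from $\bar z(s)$ by as much as the median does, so

$$\min\Big\{1,\Big|\ln\frac{1+z_s}{1+\bar z(s)}\Big|\Big\}\le\frac{2\mathcal M}{\mathcal F}.$$

By (27), the event $\mathcal F<\mathcal F_0/2$ has probability $O(\ell+\varepsilon^{1/4}/\ell)$. On its complement, the last inequality bounds the error in the redshift, and (27) then bounds the error in $d_L$. ∎

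### 6.2 Point sources: proof of Theorem 3

Now $\beta\le C$, and $E$ is bounded above and below on every ray. Thus (17) holds with no restriction on the energy.

Let $\xi$ be the displacement of a ray at fixed $t$ under a unit change of $\bar e$. It lies in the screen space, and $\omega^i\cdot\xi$ is the corresponding derivative of $y^i$. Let $\eta$ be the screen projection of its derivative with respect to the affine parameter. Write $\nabla/dt$ for the space-time covariant derivative along the ray, projected into the slice. The Jacobi equation is

$$\frac{\nabla\xi}{dt}=\frac\eta E+K(e,\xi)\,e,\qquad \frac{\nabla\eta}{dt}=\frac{\mathcal R\xi}E+K(e,\eta)\,e ,$$

where $\mathcal R$ is the optical tidal matrix. The coefficients are bounded, so $\xi$ and $\eta$ are bounded on every ray. For any spatial vector,

$$\frac d{dt}(\omega^i\cdot\xi)=(D\varphi^i-K\omega^i+D_e\omega^i)\cdot\xi+\omega^i\cdot\frac{\nabla\xi}{dt}.$$

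On a good ray, the six components $X=(\omega^i\cdot\xi,\ \omega^i\cdot\eta)$ therefore obey a linear system

$$\dot X=LX,\qquad L=\sum_\iota a_\iota(t,x)\,b_\iota(G,q)+O(r\mathcal A).$$

The $a_\iota$ are the constant 1 and the components of $K$, $D\varphi^i$, $D\omega^i$ and the Riemann tensor in the basis $(n,\omega^i)$, all multiplied by $1_S$. They are bounded in $L^2$. The $b_\iota$ are smooth, and can be cut off outside $\mathbb A_1$.

Let $\bar L=\sum_\iota\langle a_\iota\rangle\,b_\iota(G,E_0\bar e)$ and $Z=\int_{t_0}^t(L-\bar L)\,dt'$. By Lemma 4 and (24), $\sup|Z|\to0$ in probability. Let $\bar X$ solve $\dot{\bar X}=\bar L\bar X$, with the initial data that $X$ would have if $P=G$ at the observer. Integration by parts gives

$$X-\bar X=(X-\bar X)(t_0)+ZX-\int_{t_0}^tZLX\,dt'+\int_{t_0}^t\bar L\,(X-\bar X)\,dt' .$$

On good rays $X$ is bounded and $\int|L|\,dt$ has bounded mean. By Gronwall's inequality, $X-\bar X\to0$ in probability.

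Fix $t$. We have shown that $\partial y/\partial\bar e-\mathcal D\to0$ in probability, where $\mathcal D(\bar e,E_0)$ is independent of the observer and uniformly bounded in $C^1$. By Theorem 1, $y-y_o-\bar y\to0$ in probability too. Both limits hold in the mean, because $|\partial y/\partial\bar e|\lesssim\sum|\omega^i|$ and $|\dot y|\lesssim|\varphi|+\sum|\omega^i|$ are bounded in mean square by (17).

Integration by parts on the sky now shows that $\mathcal D-\partial\bar y/\partial\bar e\to0$ in the sense of distributions. These functions are equicontinuous, so the convergence is uniform.

Finally, $d_A^2$ is the area spanned by $\partial y/\partial\bar e$ in the metric $P^{-1}$, and $\bar d_A^{\,2}$ is the area spanned by $\partial\bar y/\partial\bar e$ in the metric $G^{-1}$. By (25), their difference tends to zero in probability. Both are uniformly Lipschitz in $t$, so this holds uniformly on $I$. Theorem 1 supplies the factor $(1+z)^2$. ∎

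## 7 Three Universes with a Homogeneity Scale

In each example we use a compact time interval free of singularities, and transverse periods of order $\varepsilon$. Then (2) holds up to a constant factor, and a fixed change of units gives $|\Theta|\le1$.

### 7.1 A universe without back-reaction

The first model of [1] is

$$ds^2=-dt^2+\Big[2t^{2/3}\cos^2\frac x\varepsilon+2\eta\,t^{-1/3}\sin^2\frac x\varepsilon\Big]^2dx^2+t^{4/3}(dy^2+dz^2),$$

with $\eta>0$ a constant. Its harmonic forms are $dy$, $dz$ and the square bracket times $dx$. The model (4) has scale factors $t^{2/3}+\eta t^{-1/3}$ and $t^{2/3}$, and is exactly the averaged model of [1]. All three theorems apply. For typical observers and directions, offsets like those seen numerically in [1] must therefore vanish as $\varepsilon\to0$.

The word "typical" cannot be removed. A ray tangent to one of the vacuum planes stays in that plane. It has the same redshift as the model at each affine distance, but undergoes no Ricci focusing. Its point-source distance differs from that of the model by an amount independent of $\varepsilon$.

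### 7.2 A universe with large back-reaction

Green and Wald [14] give a sequence of vacuum polarised Gowdy solutions whose wavelength tends to zero. The metrics have uniformly bounded first derivatives, and converge uniformly to a homogeneous metric that is not a vacuum solution.

Conditions (1)–(3) hold. The model (4) converges to the same limit, because harmonic forms minimise the $L^2$ norm. Theorems 1 and 2 show that the averaged model predicts the Hubble diagram, although its Einstein tensor is of order one and is due entirely to back-reaction. This regime was not reached in [1].

### 7.3 A universe with negative energy density

Consider

$$ds^2=-dt^2+a^2(t)\big[dx^2+b^2(dy^2+dz^2)\big],\qquad b=2+\cos(x/\varepsilon),$$

with the stress-energy tensor defined by Einstein's equations. The lapse is 1, the shear vanishes and the expansion is uniform. Every hypothesis for general matter holds except $\rho\ge0$, which fails because $R=-4/(a\varepsilon)^2$ where $b=1$. The averaged model is a flat Friedmann universe.

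Along a ray, $b\sin\vartheta$ is conserved, where $\vartheta$ is the angle to the $x$-axis. Rays with $b\sin\vartheta>1$ never reach a minimum of $b$, so they move only $O(\varepsilon)$ in the $x$-direction. They make up a positive fraction of all rays, independent of $\varepsilon$. The corresponding model rays move in that direction by an amount proportional to $\cos\vartheta$. The conclusion of Theorem 1 therefore fails, however small the homogeneity scale.

## 8 Discussion

In periodic universes, the agreement found in [1] follows from the Hamiltonian constraint, the positivity of energy and the smallness of the cell. It needs neither plane symmetry nor small back-reaction, and it holds for most observers individually.

If the cell has cubic symmetry then $G$ is proportional to the identity. Lemma 2(a) and Theorem 1 then give $1+z=[V(t_0)/V(t)]^{1/3}$, with an error of order $\varepsilon^{1/4}$ on typical rays. This proves the redshift relation of [6] in the present setting. By Theorem 2, the distances of extended sources are those of the spatially flat Friedmann model with scale factor $V^{1/3}$.

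The results have limits. We have not evaluated the constants, and we do not claim that the exponents are optimal. Inequality (2) excludes cells with long, narrow throats. Periodicity selects Bianchi type I, so the type-V examples of [1] are not covered, and nor are random structures without a period. We have also not shown that a homogeneity scale is necessary. Periodicity enters most strongly through Stern's inequality, so a version of that inequality for stationary random metrics would be the natural next step.
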